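\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sign}}

\title{Nonlocal equivalence transformations and differential invariants
of generalized nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By studying the resonances of the second variation we construct differential
invariants of variable coefficient nonlinear Schr\"odinger equations that are
preserved by nonlocal transformations. These transformations may contain
derivatives of any order and any finite number of pseudopotentials, and may
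change the independent variables. We apply the invariants to the equations
$iu_t+f(t,x)u_{xx}+S(t,x,|u|^2)u=0$ with complex $f$ and $S$. Near generic
points, every nondegenerate transformation between two such nonlinear equations
with $\re f\ne0$ is a point transformation, unless both are point equivalent to
the same standard cubic equation. Hence B\"acklund equivalence coincides with
point equivalence. In particular, the known conditions for reduction to the
standard equation remain necessary when all these transformations are allowed.
\end{abstract}

\section{Introduction}

The subject of this paper is the equivalence problem for the $(1+1)$ dimensional
equations
\begin{equation}
iu_t+f(t,x)u_{xx}+S(t,x,\rho)u=0,\qquad \rho=|u|^2,\qquad
\re f\ne0,\quad S_\rho\ne0, \label{gen}
\end{equation}
where $f$ and $S$ are smooth complex functions. The choice $S=g\rho+h$ gives
\begin{equation}
iu_t+f(t,x)u_{xx}+g(t,x)|u|^2u+h(t,x)u=0. \label{cub}
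\end{equation}
This family contains the Gross--Pitaevskii and complex Ginzburg--Landau
equations, and the focusing and defocusing nonlinear Schr\"odinger equations (NLS)
\begin{equation}
iu_t+u_{xx}+\epsilon|u|^2u=0,\qquad \epsilon=\pm1. \label{nls}
\end{equation}
Since (\ref{nls}) is integrable \cite{ZS,FT}, one wants to know which models of
inhomogeneous media can be solved through it.

For point transformations the answer is known. Senthilvelan, Torrisi and Valenti
\cite{STV} used differential invariants to characterize the equations
(\ref{cub}) with real coefficients that are reducible to the NLS by a group of
transformations $\hat t=T(t)$, $\hat x=X(x)$ with a real rescaling of $u$.
Gagnon and Winternitz \cite{GW} had found the allowed point transformations of
(\ref{cub}) with complex coefficients, and general nonlinearities were treated
in \cite{PKE,KP}. \"Ozemir and G\"ung\"or \cite{OG} found the conditions under
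which (\ref{cub}) passes the Painlev\'e test, together with the point
transformation to (\ref{nls}); see also \cite{HY,BS}.

These results do not exclude that further equations can be reduced to the NLS by
differential substitutions, reciprocal transformations or B\"acklund
transformations. For linear Schr\"odinger equations, for instance, Darboux
transformations do connect potentials that are not point equivalent. The setting
for this question is the theory of pseudopotentials and coverings \cite{WE,KV}.
Igonin \cite{I} derived necessary conditions for B\"acklund equivalence in terms
of Lie algebras given by generators and relations, and Igonin and Manno \cite{IM}
described these algebras for the complexified standard NLS. We know of no solution
of the B\"acklund equivalence problem for (\ref{gen}) or (\ref{cub}).

Here we solve this problem locally for the whole class (\ref{gen}).
Theorem~\ref{main} says that every nonlocal transformation between two of these
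equations is a point transformation, unless both are point equivalent to
(\ref{nls}) with the same $\epsilon$. Theorem~\ref{crit} deduces the criterion
for reduction to the NLS. Its conditions are those of \cite{OG}; what is new is
their necessity for nonlocal transformations.

We borrow three ideas from integrability theory. They are the formal
diagonalization of Mikhailov, Shabat and Yamilov \cite{MSY}, the divisibility
arguments of the symbolic method \cite{MN}, and the observation of Zakharov and
Schulman \cite{ZSch} that an additional integral forces resonant amplitudes to
vanish. Our main observation is that finitely many pseudopotentials can introduce
only the denominators $k_1$, $k_2$ and $k_1+k_2$ into the interaction of two short
waves with wave numbers $k_1,k_2$. They therefore cannot change the amplitude on
the complex resonance $k_1^2+k_1k_2+k_2^2=0$, and this amplitude, if nonzero,
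determines $u$.

Section~2 defines the transformations and brings them to a normal form. The
invariants are constructed and computed in Sec.~3. In Sec.~4 we apply them to the
equivalence problem and give an example. Section~5 contains concluding remarks.

\section{Equivalence transformations}

All considerations are local. We replace the domain by a smaller open set
finitely many times without comment. As we may start from any open set, the
conclusions hold near each point of an open dense set; we call such points
generic.

\subsection{Point transformations}

Substitution shows that the change of variables \cite{GW}
\begin{equation}
\hat t=T(t),\quad \hat x=X(t,x),\quad u=\lambda(t,x)\hat u,\qquad
iX_t\lambda+f(2X_x\lambda_x+X_{xx}\lambda)=0, \label{pt}
\end{equation}
with $T_tX_x\lambda\ne0$, preserves the class (\ref{gen}), and that
\begin{equation}
T_t\hat f=fX_x^2,\qquad
T_t\hat S=S(t,x,|\lambda|^2\hat\rho)+(i\lambda_t+f\lambda_{xx})/\lambda .
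\label{pt2}
\end{equation}
A suitable $\lambda$ exists for any $T$ and $X$, and it may be multiplied by any
nonzero function of $t$. The conjugation $\hat u=\bar u$ replaces $(f,S)$ by
$(-\bar f,-\bar S)$. By a point transformation we mean a composition of these
maps. Using them we can make $|f|=1$, and $f=1$ if $f$ is real.

For an equation (\ref{cub}) with real $f$ and $g$ put
\begin{gather}
\sigma=\frac{g_t}{g}-\frac{f_t}{2f}-2\im h,\qquad
H=\re h+\frac{f_{xx}}4-\frac{3f_x^2}{16f},\nonumber\\
J=fH_{xx}+\frac12f_xH_x-\frac{f_{tt}}{4f}+\frac{3f_t^2}{8f^2}
+\frac12(\sigma_t-\sigma^2). \label{J}
\end{gather}
Suppose that $f=1$ and $g_x=\im h_x=J=0$. Then $\sigma=\sigma(t)$ and
$\re h=\frac14(\sigma^2-\sigma_t)x^2+h_1(t)x+h_0(t)$. Choose real functions
$\kappa>0$, $b$, $c$, $\xi$ of $t$ with
\[
\kappa_t=\sigma\kappa,\qquad b_t-\sigma b=h_1,\qquad c_t+b^2=h_0,\qquad
\xi_t=-2\kappa b,
\]
and take
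\begin{equation}
T_t=\kappa^2,\qquad X=\kappa x+\xi,\qquad
\lambda=\kappa|g|^{-1/2}\exp i\bigl(-\tfrac14\sigma x^2+bx+c\bigr). \label{lens}
\end{equation}
Then (\ref{pt}) holds, and (\ref{pt2}) gives $\hat f=1$,
$\hat S=(\sgn g)\hat\rho$. This is the following known fact \cite{OG}.

\begin{lemma}\label{suff}
If $f=1$, $g$ is real and $g_x=\im h_x=J=0$, then (\ref{cub}) is point equivalent
to (\ref{nls}) with $\epsilon=\sgn g$.
\end{lemma}

\subsection{Nonlocal transformations}

Write $q=u$, $r=\bar u$, and let $q_j,r_j$ be their $x$-derivatives of order $j$.
With $D_\tau=-iD_t$, Eq.~(\ref{gen}) becomes
\begin{equation}
D_\tau q=F^1=fq_2+Sq,\qquad D_\tau r=F^2=-\bar fr_2-\bar Sr. \label{sys}
\end{equation}
Adjoin real variables $w=(w^1,\dots,w^m)$, $m\ge0$. Let $\F$ be the algebra of
smooth complex functions of finitely many of the coordinates $t,x,w,q_j,r_j$. The
$w$ are \emph{pseudopotentials} if the total derivatives are extended by
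\begin{equation}
D_xw=A,\qquad D_tw=B,\qquad [D_x,D_t]=0, \label{cov}
\end{equation}
with real $A,B\in\F^m$.

A \emph{nonlocal transformation} from (\ref{gen}) to a second equation of the
class, with data $\hat f,\hat S$, consists of (\ref{cov}) and functions
$\hat t,\hat x,\hat q\in\F$ with the following properties.
\begin{enumerate}
\item[(i)] $\hat t,\hat x$ are real and
$D_t\hat t\,D_x\hat x-D_x\hat t\,D_t\hat x\ne0$. The derivatives
$\hat D_t,\hat D_x$ with respect to $\hat t,\hat x$ are then commuting linear
combinations of $D_t,D_x$.
\item[(ii)] $i\hat D_t\hat q+\hat f\hat D_x^2\hat q+\hat S\hat q=0$.
\item[(iii)] At each point the differentials of the functions
$\hat D_x^j\hat q$, $j\ge0$, span an infinite dimensional space.
\end{enumerate}
We write $\hat r$ for the conjugate of $\hat q$. The nondegeneracy condition
(iii) excludes maps onto a finite parameter family of solutions, which exist
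between any two equations. We do not require invertibility. A B\"acklund
transformation in the sense of \cite{KV,I}, that is, a common covering of the two
equations with finite dimensional fibres, satisfies (i)--(iii).

A nonconstant real function annihilated by $D_x$ and $D_t$ must depend on $w$. It
can be taken as one of the pseudopotentials, and fixing its value gives a nonlocal
transformation with smaller $m$. It is thus only a parameter. \emph{We always
assume that the parameters have been fixed}, so that no such function exists on
any open set. Then, near generic points,
\begin{equation}
D_x\phi=0\quad\Longrightarrow\quad\phi=\phi(t). \label{ker}
\end{equation}
Indeed, let $A$ depend on $q_j,r_j$ only for $j\le j_0$. Inspection of the highest
derivatives shows that elements of $\ker D_x$ depend on them only for $j<j_0$. So
for real $\phi\in\ker D_x$ the functions $t,\phi,D_t\phi,\dots$ involve a fixed
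finite set of coordinates. For some $s$, therefore, $t,\phi,\dots,D_t^{s-1}\phi$
are independent and $D_t^s\phi$ is a function of them. If $s\ge1$, a first
integral of this ordinary differential equation would be a parameter. Hence $s=0$.

\subsection{First and second variations}

A \emph{linear symbol} is a formal series $P(k)=\sum_{d\le d_0}P_dk^d$ with
$P_d\in\F$. A \emph{bilinear symbol} is a formal series $C=\sum_{d\le d_0}C_d$,
where $C_d$ is a homogeneous element of degree $d$ of the ring
\begin{equation}
\F[k_1^{\pm1},k_2^{\pm1},K^{-1}],\qquad K=k_1+k_2. \label{ring}
\end{equation}
The degree of a symbol is that of its highest component which is not identically
zero. Compositions are defined by
\begin{gather*}
P\circ Q=\sum_j\frac1{j!}\,\partial_k^jP\;D_x^jQ,\qquad
P\circ C=\sum_j\frac1{j!}\,(\partial_k^jP)(K)\,D_x^jC,\\
C\circ(P,Q)=\sum_{j,l}\frac1{j!\,l!}\,\partial_{k_1}^j\partial_{k_2}^lC\;
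D_x^jP(k_1)\,D_x^lQ(k_2).
\end{gather*}
The sums are finite in each degree. For polynomial symbols these are the
compositions of linear and bilinear differential operators. The associativity laws
follow from the Leibniz rule alone and hold for all symbols. The operator
$D_\tau$, acting on coefficients, is a derivation of each product. For matrix
symbols the indices are contracted in the usual way, and a linear symbol with
invertible leading coefficient is invertible.

To $\phi\in\F$ we attach a row $\phi'=(\phi'_1,\phi'_2)$ of linear symbols and a
matrix $\phi''$ of bilinear symbols by the chain rule
\begin{equation}
\phi'_\alpha=\sum_z\phi_zz'_\alpha,\qquad
\phi''_{\alpha\beta}=\sum_z\phi_zz''_{\alpha\beta}
+\sum_{z,y}\phi_{zy}\,z'_\alpha(k_1)\,y'_\beta(k_2), \label{chain}
\end{equation}
where $z,y$ run over the coordinates. We set $t'=x'=0$, $q_j'=(k^j,0)$,
$r_j'=(0,k^j)$, and give these coordinates zero second variations. The variations
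of $w$ are the unique solutions of
\[
(k-A_w)\circ w'=\sum_j(A_{q_j}q_j'+A_{r_j}r_j'),\qquad
(k-A_w)\circ w''_{\alpha\beta}=\sum_{z,y}A_{zy}\,z'_\alpha(k_1)\,y'_\beta(k_2).
\]
The variations of $\bar\phi$ are obtained from those of $\phi$ by conjugating the
coefficients and interchanging the indices $1$ and $2$. The identities
\begin{equation}
(D_x\phi)'=k\circ\phi'=(k+D_x)\phi',\qquad
(D_x\phi)''=k\circ\phi''=(K+D_x)\phi'' \label{dx}
\end{equation}
hold for the coordinates by construction, and hence for all $\phi$ by
(\ref{chain}).

Let $L=F'$ and $M=F''$. Thus $L=\diag(f,-\bar f)k^2$ plus a matrix of functions,
and $M^\gamma_{\alpha\beta}$ is the Hessian of $F^\gamma$ with respect to $q,r$.
In particular,
\begin{equation}
M^1_{12}=q(2S_\rho+\rho S_{\rho\rho}),\qquad M^1_{22}=q^3S_{\rho\rho}. \label{M}
\end{equation}
For the time derivative we have
\begin{align}
(D_\tau\phi)'&=D_\tau\phi'+\phi'\circ L, \label{dt1}\\
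(D_\tau\phi)''&=D_\tau\phi''+\phi''\circ(L,1)+\phi''\circ(1,L)+\phi'\circ M.
\label{dt2}
\end{align}
To prove (\ref{dt1}), let $\Delta\phi$ be the difference of its two sides. By
(\ref{chain}), $\Delta\phi=\sum_z\phi_z\Delta z$. By (\ref{dx}) and
$[D_x,D_\tau]=0$, $\Delta D_x\phi=k\circ\Delta\phi$. Now $\Delta$ vanishes on
$t,x,q,r$, hence on all $q_j,r_j$. Then $(k-A_w)\circ\Delta w=0$, so $\Delta w=0$
and $\Delta=0$. Once (\ref{dt1}) is known, the difference of the two sides of
(\ref{dt2}) has the same properties and vanishes for the same reason.

\subsection{Normal form of a transformation}

Consider a nonlocal transformation. By point transformations we arrange
$|f|=|\hat f|=1$, and $f=1$ if $f$ is real. On rows of linear symbols put
$\nabla_xP=k\circ P$ and $\nabla_tP=D_tP+iP\circ L$. Let
$\hat\nabla_t,\hat\nabla_x$ be the same combinations of $\nabla_t,\nabla_x$ as
$\hat D_t,\hat D_x$ are of $D_t,D_x$. Define
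\[
\phi^\flat=\phi'-(\hat D_t\phi)\,\hat t\,'-(\hat D_x\phi)\,\hat x'.
\]
Let $j$ stand for $t$ or $x$. By (\ref{dx}) and (\ref{dt1}),
$(\hat D_j\phi)'-\hat\nabla_j\phi'$ is a linear combination of $\hat D_t\phi$ and
$\hat D_x\phi$ with coefficients independent of $\phi$. Taking
$\phi=\hat t,\hat x$ shows that these coefficients are
$-\hat\nabla_j\hat t\,'$ and $-\hat\nabla_j\hat x'$. It follows that
$(\hat D_j\phi)^\flat=\hat\nabla_j\phi^\flat$. As $\hat t^\flat=\hat x^\flat=0$,
condition (ii) gives
\begin{equation}
\hat\nabla_t\hat q^\flat-i\hat f\hat\nabla_x^2\hat q^\flat
\in\F\hat q^\flat+\F\hat r^\flat . \label{lin}
\end{equation}

The row $\hat q^\flat$ cannot vanish on an open set. Otherwise $\phi^\flat=0$ for
every $\phi=\hat D_x^j\hat q$. The form
$d\phi-\hat D_t\phi\,d\hat t-\hat D_x\phi\,d\hat x=\sum c_z\,dz$ then annihilates
$D_t,D_x$ and satisfies $\sum c_zz'=0$. At each point such a form is determined by
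its $m$ components along $dw$. So the $d\phi$ span at most $m+2$ dimensions,
contrary to (iii).

We may therefore write $\hat q^\flat=(a,b)k^n+\cdots$, with $n\in\mathbb Z$ and
$(a,b)$ nowhere zero. The row $\hat r^\flat$ has the same degree. Let
$\hat D_x=\alpha D_t+\beta D_x$. The terms of degree $n+4$ in (\ref{lin}) give
$\alpha=0$. Hence $D_x\hat t=0$, and $\hat t=T(t)$ by (\ref{ker}). The terms of
degree $n+2$ give
\begin{equation}
(D_x\hat x)^2\,(fa,-\bar fb)=T_t\,\hat f\,(a,b). \label{top}
\end{equation}
Thus $(D_x\hat x)^2=|T_t|$, and $\hat x=\pm|T_t|^{1/2}x+\xi(t)$ by (\ref{ker}).
After a point transformation of the target equation we have $\hat t=t$,
$\hat x=x$ and $\phi^\flat=\phi'$.

Since $f\ne-\bar f$, (\ref{top}) now shows that either $b=0$, $\hat f=f$, or
$a=0$, $\hat f=-\bar f$. Conjugation of the target reduces the second case to the
first. Let $P$ be the matrix with rows $\hat q',\hat r'$, and let
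$Q=(\hat q'',\hat r'')$. Applying (\ref{dt1}) and (\ref{dt2}) to $\hat q,\hat r$
we get
\begin{gather}
D_\tau P+P\circ L=\hat L\circ P, \label{I}\\
D_\tau Q+Q\circ(L,1)+Q\circ(1,L)-\hat L\circ Q=\hat M\circ(P,P)-P\circ M.
\label{II}
\end{gather}
Here and below, objects with a hat are built from the target equation and
evaluated on $\hat q,\hat r$.

The terms of degree $n+1$ in the $(1,1)$ entry of (\ref{I}) give
$2fD_xa=nf_xa$. By (\ref{ker}), $af^{-n/2}$ is a function of $t$, and we divide
$\hat q$ by it. Finally, put $f_1=f$, $f_2=-\bar f$. The left side of (\ref{II})
multiplies the entries of the leading component of $Q$ by the nonzero polynomials
\begin{equation}
\Omega^\gamma_{\alpha\beta}=f_\alpha k_1^2+f_\beta k_2^2-f_\gamma K^2, \label{res}
\end{equation}
while the right side has degree at most $\max(n,2n)$. We have proved the following.

\begin{lemma}\label{norm}
After point transformations of the two equations, a nonlocal transformation has
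$\hat t=t$, $\hat x=x$, $\hat f=f$, with $f=1$ if $f$ is real. It satisfies
(\ref{I}) and (\ref{II}), and for some integer $n$
\[
P=\diag(a,\bar a)k^n+\cdots,\qquad a=f^{n/2},\qquad \deg Q\le\max(n,2n)-2 .
\]
\end{lemma}

We call such a transformation \emph{normalized}. We take $a=1$ when $f=1$ or
$n=0$. The form of $P$ shows that $dt,dx,d\hat q,d\hat r$ are independent. So we
may also impose genericity conditions on the point $(t,x,\hat q)$ of the target,
and we assume $q\hat q\ne0$.

\section{Differential invariants of nonlocal transformations}

Throughout this section $f=1$. We put
\[
\Omega=k_1^2+k_1k_2+k_2^2=K^2-k_1k_2,\qquad e=k_1k_2K,
\]
and write $\equiv$ for congruence modulo $\Omega$ in the ring (\ref{ring}). The
zeros of $\Omega$ are $k_1=Ke^{\pm i\pi/3}$, $k_2=Ke^{\mp i\pi/3}$. For $K\neq0$
no denominator allowed in (\ref{ring}) vanishes there.

\subsection{Construction of the invariants}

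We say that $P$ \emph{intertwines} $L$ with $\hat L$ if (\ref{I}) holds. Products
and inverses of intertwiners are intertwiners. As in \cite{MSY}, we look for
$Z=I+Y$, with $Y$ off-diagonal of negative degree, intertwining a diagonal symbol
$\Lambda=\diag(\Lambda_1,\Lambda_2)$ with $L$. Split $L=L_d+L_o$ into its diagonal
and off-diagonal parts. The conditions are
\begin{equation}
\Lambda=L_d+L_o\circ Y,\qquad
D_\tau Y+Y\circ L_d-L_d\circ Y+Y\circ L_o\circ Y=L_o. \label{Y}
\end{equation}
The second equation has the leading terms $-2k^2Y_{12}$ and $2k^2Y_{21}$. It
determines $Y$ uniquely, degree by degree, and $\deg Y\le-2$. Define
\begin{equation}
N=\bigl[Z^{-1}\circ M\circ(Z,Z)\bigr]^1_{22},\qquad
\delta c=D_\tau c+c\circ(\Lambda_2,1)+c\circ(1,\Lambda_2)-\Lambda_1\circ c,
\label{N}
\end{equation}
where $c$ is a scalar bilinear symbol. The operator $\delta$ multiplies the
leading component by $-(k_1^2+k_2^2+K^2)=-2\Omega$. Consequently
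\begin{equation}
\text{the leading component of any nonzero $\delta c$ is $\equiv0$.} \label{star}
\end{equation}

The symbol $N$ has degree at most zero and is symmetric in $k_1,k_2$. A symmetric
homogeneous element of (\ref{ring}) of degree $d$ is a Laurent polynomial in $K$
and $k_1k_2$. So it equals $RK^d$, with $R\in\F$, plus $\Omega$ times a symmetric
element. Removing the second part by means of $\delta$, one degree after another,
we obtain
\begin{equation}
N=\delta c+\sum_{j\ge0}R_jK^{-j}. \label{R}
\end{equation}
By (\ref{star}) the $R_j$ are unique. They are functions of $t,x$ and the
derivatives of $q,r$, and they depend only on the equation.

Now take a normalized transformation. The symbol
$\tilde P=\hat Z^{-1}\circ P\circ Z$ intertwines $\Lambda$ with $\hat\Lambda$.
Each off-diagonal entry of $\tilde P$ satisfies a linear homogeneous equation
whose leading term is $\pm2k^2$ times that entry, so it vanishes. Thus
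$\tilde P=\diag(P_1,P_2)$ with $P_1,P_2=k^n+\cdots$. The map
\[
\Phi(c)=P_1^{-1}\circ c\circ(P_2,P_2)
\]
satisfies $\Phi\hat\delta=\delta\Phi$ by the intertwining relations. It multiplies
leading components by $(k_1k_2/K)^n\equiv K^n$.

Compose (\ref{II}) with the intertwiners $(P\circ Z)^{-1}$ on the left and $(Z,Z)$
on the right. The entry ${}^1_{22}$ of the result is
\[
\delta\bigl[(P\circ Z)^{-1}\circ Q\circ(Z,Z)\bigr]^1_{22}=\Phi(\hat N)-N .
\]
Hence $\Phi(\sum\hat R_jK^{-j})-\sum R_jK^{-j}$ lies in the image of $\delta$. By
(\ref{star}), the two series either both vanish, or have the same degree and
congruent leading components. This gives the following result.

\begin{theorem}\label{inv}
Let two equations (\ref{gen}) with $f=1$ be connected by a normalized nonlocal
transformation. Either all $R_j$ and all $\hat R_j$ vanish, or both sequences have
a first nonzero term, say $R_j$ and $\hat R_l$. In the latter case $l=j+n$ and
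$\hat R_l=R_j$.
\end{theorem}

\subsection{Invariants of the integrable equations}

The NLS has the well known symmetry $u_s=u_{xxx}+3\epsilon|u|^2u_x$ \cite{FT}. An
equation point equivalent to it therefore has an evolutionary derivation $D_s$
commuting with $D_x$ and $D_\tau$. The column $G=(D_sq,D_sr)$ has
$G'=\eta k^3I+\cdots$, where $\eta=X_x^{-3}$ is real and nonzero.

Formulas (\ref{dt1}) and (\ref{dt2}), with $m=0$, also hold with $D_s,G$ in place
of $D_\tau,F$. The first variation of $D_\tau G=D_sF$ is therefore
$[D_\tau-L,D_s-G']=0$, and the second is
\begin{multline}
D_\tau G''+G''\circ(L,1)+G''\circ(1,L)-L\circ G''\\
=D_sM+M\circ(G',1)+M\circ(1,G')-G'\circ M. \label{coc}
\end{multline}
Put $\Gamma=Z^{-1}\circ(G'\circ Z-D_sZ)=\eta k^3I+\cdots$. Then
$[D_\tau-\Lambda,D_s-\Gamma]=0$, and $\Gamma$ is diagonal by the argument used for
$\tilde P$. Define $\delta_s$ as in (\ref{N}), with $D_s,\Gamma$ in place of
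$D_\tau,\Lambda$. It commutes with $\delta$.

Composing (\ref{coc}) with $Z^{-1}$ and $(Z,Z)$ shows that $\delta_sN$ lies in the
image of $\delta$. By (\ref{R}), so does $\delta_s\sum R_jK^{-j}$. But $\delta_s$
multiplies the leading component by $\eta(k_1^3+k_2^3-K^3)=-3\eta e$, which is
invertible in (\ref{ring}). So (\ref{star}) gives the following version of the
Zakharov--Schulman argument.

\begin{lemma}\label{van}
If an equation with $f=1$ is point equivalent to (\ref{nls}), then all $R_j$
vanish.
\end{lemma}

\subsection{The first nonzero invariant}

From (\ref{M}) we read off $R_0=q^3S_{\rho\rho}$. If this vanishes identically,
then $S=g\rho+h$, which we now assume.

The recursions (\ref{Y}) and (\ref{R}) show that each $R_j$ is a universal
polynomial in $q,r,g,\bar g,h,\bar h$ and their derivatives. Give weight $0$ to
$g,\bar g$, weight $1$ to $q,r,D_x,k,k_1,k_2$, and weight $2$ to
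$h,\bar h,D_\tau$. Then $L$, $Z$, $N$ have weights $2,0,1$, so $R_j$ has weight
$j+1$. Under $q\to\zeta q$, $r\to\zeta^{-1}r$, with constant $\zeta$, the symbol
$N$ and the $R_j$ are multiplied by $\zeta^3$. So every monomial contains at least
three factors $q_l$. It follows that $R_1=0$ and that $R_j$ contains derivatives
of the coefficients only up to weight $j-2$. A derivative of weight exactly
$j-2>0$ occurs only linearly, multiplied by $q^3$ and a polynomial in $g,\bar g$.

Let $g$ be real, and fix a point $(t_0,x_0)$. We compare our equation with the one
whose coefficients are $\tilde g=g(t,x_0)$ and
\[
\tilde h=h(t,x_0)+\re h_x(t,x_0)\,(x-x_0)
+\tfrac14(\sigma^2-\sigma_t)(t,x_0)\,(x-x_0)^2 .
\]
Its invariants all vanish, by Lemmas \ref{suff} and \ref{van}. At $(t_0,x_0)$ the
two sets of coefficients differ, up to weight $1$, only in $g_x$. If $g_x$ vanishes
identically, they differ up to weight $3$ only in $\im h_x$. If $\im h_x$ also
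vanishes identically, they differ up to weight $4$ only in $\re h_{xx}$, and the
difference is $J$. In these three cases we obtain, respectively,
\begin{equation}
R_3=\beta_3g_xq^3;\qquad R_4=0,\quad R_5=\beta_5(h_x-\bar h_x)q^3;\qquad
R_6=\beta_6Jq^3, \label{beta}
\end{equation}
where the $\beta_j$ are universal polynomials in $g$.

It remains to find $R_2$ and the $\beta_j$. The identities (\ref{beta}) are
polynomial, so they remain true when $r$ and $\bar h$ are regarded as independent
of $q$ and $h$. We evaluate them for $h=0$, on the solution $q=1$, $r=0$ of
(\ref{sys}), with $\bar h$ replaced by a linear function $W(x)$. Then $L$ is upper
triangular, $\Lambda=\diag(k^2,-k^2-W)$, and $Y$ has the single entry
$Y_{12}=\theta$. The only nonzero entries of $M$ are $M^1_{12}=M^1_{21}=2g$ and
$M^2_{22}=-2\bar g$. With a dot for $D_\tau$, Eqs.~(\ref{Y}) and (\ref{N}) become
\begin{gather*}
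\dot\theta-(2k^2+W)\theta-W_x\theta_k-2k\theta_x-\theta_{xx}=g,\\
N=2g\theta(k_1)+2g\theta(k_2)+2(\theta\circ\bar g)(K),\\
\delta c=\dot c-2(\Omega+W)c-W_x(\partial_{k_1}+\partial_{k_2})c-2Kc_x-c_{xx}.
\end{gather*}
Put $s_j=k_1^{-j}+k_2^{-j}+K^{-j}$. We need the elementary relations
\[
s_2=\frac{\Omega^2}{e^2},\qquad s_4=\frac{\Omega^4}{e^4}-\frac{4\Omega}{e^2},
\qquad s_j\equiv\Bigl(1+2\cos\frac{j\pi}3\Bigr)K^{-j},\qquad e\equiv K^3.
\]
We also use the symbols
\[
c_0=\frac{\Omega}{2e^2},\qquad c_1=\frac1{2e^2}-\frac{\Omega^3}{4e^4},
\]
which satisfy
\[
2\Omega c_0=s_2,\quad 2\Omega c_1+2c_0=-\tfrac12s_4,\quad
(\partial_{k_1}+\partial_{k_2})c_0\equiv\tfrac32K^{-5},\quad
c_1\equiv\tfrac12K^{-6}.
\]

\medskip\noindent
(a) For any complex $g$ we have $\theta=-\frac12gk^{-2}+\cdots$. The component of
$N$ of degree $-2$ is $-g^2s_2+g(g-\bar g)K^{-2}$. Hence $R_2=g(g-\bar g)q^3$.

\medskip\noindent
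(b) Let $g=g(x)$ be real and $W=0$. Then
\[
\theta=-\tfrac12gk^{-2}+\tfrac12g_xk^{-3}+\cdots,\qquad
N=-g^2s_2+gg_x(s_3+2K^{-3})+\cdots .
\]
The symbol $N-\delta(g^2c_0)$ begins in degree $-3$ with
$gg_x(s_3+2K^{-3}+4Kc_0)\equiv gg_xK^{-3}$. Hence $\beta_3=g$.

\medskip\noindent
(c) Let $g$ be a real constant and $W_x\ne0$. Then
\begin{gather*}
\theta=g\bigl(-\tfrac12k^{-2}+\tfrac14Wk^{-4}-\tfrac34W_xk^{-5}+\cdots\bigr),\\
N=g^2\bigl(-s_2+\tfrac12Ws_4-\tfrac32W_xs_5+\cdots\bigr).
\end{gather*}
The symbol $N-g^2\delta(c_0+Wc_1)$ begins in degree $-5$ with
\[
g^2W_x\bigl(-\tfrac32s_5+(\partial_{k_1}+\partial_{k_2})c_0+2Kc_1\bigr)
\equiv g^2W_x\bigl(-3+\tfrac32+1\bigr)K^{-5}.
\]
Since $h_x-\bar h_x=-W_x$, we get $\beta_5=\frac12g^2$.

\medskip\noindent
(d) Let $g=g(t)$ be real and $W=0$. Then
\begin{gather*}
\theta=-\tfrac12gk^{-2}-\tfrac14\dot gk^{-4}-\tfrac18\ddot gk^{-6}+\cdots,\\
N=-g^2s_2-\tfrac12g\dot gs_4-\tfrac14g\ddot gs_6+\cdots .
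\end{gather*}
The symbol $N-\delta(g^2c_0-g\dot gc_1)$ begins in degree $-6$ with
\[
-\tfrac14g\ddot gs_6+(g\ddot g+\dot g^2)c_1
\equiv\tfrac14(gg_{tt}-2g_t^2)K^{-6}=\tfrac12g^2JK^{-6},
\]
where we used $D_\tau=-iD_t$. Hence $\beta_6=\frac12g^2$.

\medskip
Together with Lemmas \ref{suff} and \ref{van}, these computations prove the
following.

\begin{lemma}\label{list}
Let $f=1$. Each formula below holds provided the preceding ones vanish identically:
\begin{gather*}
R_0=S_{\rho\rho}\,q^3,\qquad R_1=0,\qquad R_2=2ig\,(\im g)\,q^3,\qquad
R_3=gg_x\,q^3,\\
R_4=0,\qquad R_5=ig^2(\im h_x)\,q^3,\qquad R_6=\tfrac12g^2J\,q^3 .
\end{gather*}
If all of them vanish, the equation is point equivalent to (\ref{nls}) with
$\epsilon=\sgn g$, and every $R_j$ vanishes.
\end{lemma}

\section{Application of the differential invariants}

\subsection{Rigidity from one invariant}

Consider a normalized transformation with $a=1$. Suppose that
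\begin{equation}
R(t,x,q,r)=\hat R(t,x,\hat q,\hat r)\ne0,\qquad
R=q^\ell\psi(t,x,\rho),\quad \hat R=\hat q^\ell\hat\psi(t,x,\hat\rho), \label{RR}
\end{equation}
with an integer $\ell\ne0$. The operator $\Theta=q\partial_q-r\partial_r$ satisfies
\begin{equation}
\Theta R=\ell R,\qquad \Theta R_q=(\ell-1)R_q,\qquad \Theta R_r=(\ell+1)R_r,
\label{eul}
\end{equation}
and likewise with hats. In particular the gradients of $R$ and $\hat R$ are
nonzero. The first variation of (\ref{RR}) is
$(R_q,R_r)=(\hat R_{\hat q},\hat R_{\hat r})P$. Since $P=k^nI+\cdots$, we get $n=0$
and equality of the gradients. Varying this equality shows that the Hessians are
equal too.

Put $z=\hat q-q$. Subtracting (\ref{eul}) from its version with hats gives
\[
zR_q-\bar zR_r=0,\qquad zR_{qq}-\bar zR_{qr}=0,\qquad zR_{qr}-\bar zR_{rr}=0 .
\]
Multiply the second equation by $q$ and the third by $-r$, and add. By (\ref{eul})
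the result is $(\ell-1)zR_q-(\ell+1)\bar zR_r=0$. With the first equation this
gives $zR_q=\bar zR_r=0$, so $z=0$.

\begin{lemma}\label{rig}
A normalized transformation with $a=1$ that satisfies (\ref{RR}) has $\hat q=q$.
\end{lemma}

\subsection{Complex dispersion}

Let $\im f\ne0$. Among the polynomials (\ref{res}) are
\[
\Omega^1_{12}=-k_2\bigl(2fk_1+(f+\bar f)k_2\bigr),\qquad
\Omega^1_{22}=-\bar f(k_1^2+k_2^2)-fK^2 .
\]
Each has a zero with $k_1k_2K\ne0$. For the first take
$(k_1,k_2)=(f+\bar f,-2f)$. The second does not vanish on any of the lines
$k_1=0$, $k_2=0$, $K=0$ outside the origin.

Let $d=\max(n,2n)$ and $\alpha\beta=12$ or $22$. By Lemma~\ref{norm}, the
component of degree $d$ in the entry ${}^1_{\alpha\beta}$ of the left side of
(\ref{II}) is a multiple of $\Omega^1_{\alpha\beta}$. So it vanishes at such a
zero. With $a_1=a$, $a_2=\bar a$, the same component of the right side is
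\[
a_\alpha a_\beta(k_1k_2)^n\hat M^1_{\alpha\beta}\quad(n>0),\qquad
\hat M^1_{\alpha\beta}-M^1_{\alpha\beta}\quad(n=0),\qquad
-aK^nM^1_{\alpha\beta}\quad(n<0).
\]
Since $S_\rho\ne0$, the two functions (\ref{M}) cannot both vanish, and the same is
true with hats. Hence $n=0$, $a=1$ and $\hat M^1_{\alpha\beta}=M^1_{\alpha\beta}$.
One of these two equalities has the form (\ref{RR}), and Lemma~\ref{rig} applies.

\begin{lemma}\label{cgl}
If $\im f\ne0$, every normalized transformation has $\hat q=q$.
\end{lemma}

\subsection{The sign of the nonlinearity}

The $R_j$ do not separate the focusing from the defocusing NLS. For this we use
the finiteness of $m$ in another way. By (\ref{chain}), negative powers of $K$
enter $\phi''$ only through the terms $\phi_{w^i}(w^i)''$. So there is a number
$d_*$, independent of $\phi\in\F$, such that
\begin{equation}
\text{components of $\phi''$ of degree greater than $d_*$ have no pole at $K=0$.}
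\label{pole}
\end{equation}

Consider a normalized transformation between two equations (\ref{cub}) with $f=1$
and real $g,\hat g$. Put $\nu=\max(n,0)$ and
\[
\F_j=\{\phi\in\F:\ \deg\phi'\le j+\nu,\ \deg\phi''\le j+2\nu\}.
\]
These spaces are closed under conjugation. By Lemma~\ref{norm}, $\F_0$ contains
$q,r,\hat q,\hat r$ and all functions of $t,x$. By (\ref{chain}),
$\F_j\F_l\subset\F_{j+l}$ for $j,l\ge0$. By (\ref{dt1}) and (\ref{dt2}),
$D_\tau\F_j\subset\F_{j+2}$. By (\ref{dx}), $\phi\in\F_j$ if and only if
$D_x\phi\in\F_{j+1}$.

Write $\hat q'=(p,v)$, so that $\hat r'=(\bar v,\bar p)$, and put $U=h+2gqr$. The
first row of (\ref{I}) reads
\begin{align*}
2kD_xp&=(D_\tau-D_x^2-\hat U)p+p\circ U-v\circ(gr^2)-\hat g\hat q^2\bar v,\\
2k^2v&=(D_\tau-D_x^2-2kD_x-\hat U)v-v\circ\bar U+p\circ(gq^2)-\hat g\hat q^2\bar p .
\end{align*}
Let $p=\sum p_jk^{n-j}$ and $v=\sum v_jk^{n-j}$. Then $p_0=1$ and $v_0=v_1=0$. The
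coefficients of $k^{n-j}$ express $D_xp_{j+1}$ and $v_{j+2}$ through earlier
coefficients. Induction with the rules above gives $p_j,v_j\in\F_{j-2}$ for
$j\ge1$, and
\begin{equation}
2D_xp_1=U-\hat U,\qquad
2D_xp_{j+1}-(D_\tau-D_x^2)p_j-\binom nj D_x^jU\in\F_{j-1}\quad(j\ge1). \label{rec}
\end{equation}
Indeed, the terms omitted in (\ref{rec}) are constant multiples of $\hat Up_j$,
$\hat g\hat q^2\bar v_j$, $p_lD_x^{j-l}U$ and $v_lD_x^{j-l}(gr^2)$ with
$1\le l\le j$, and $p_l,v_l\in\F_{l-1}$.

Let $\pi_j$ be the component of degree $j-2+2\nu$ of $(p_j'')_{12}$. Since
$\deg Q\le2\nu-2$, the first relation in (\ref{rec}) gives
\[
K\pi_1=-\hat g(k_1k_2)^n\quad(n>0),\qquad K\pi_1=g-\hat g\quad(n=0),\qquad
K\pi_1=g\quad(n<0).
\]
We have $U''_{12}=2g$ and $k_1^2-k_2^2-K^2=-2k_2K$. So the second relation shows
that $K\pi_{j+1}+k_2K\pi_j$ is a function times $K^j$. Hence every $K\pi_j$ is a
polynomial in $k_1,k_2$, and
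\[
(K\pi_j)\big|_{K=0}=(-k_2)^{j-1}(K\pi_1)\big|_{K=0}.
\]
Unless $n=0$ and $\hat g=g$, every $\pi_j$ has a pole at $K=0$. The degrees of the
$\pi_j$ are unbounded, so this contradicts (\ref{pole}).

\begin{lemma}\label{sign}
A normalized transformation between two equations (\ref{cub}) with $f=1$ and real
$g,\hat g$ has $n=0$ and $\hat g=g$.
\end{lemma}

\subsection{Solution of the equivalence problem}

Take any nonlocal transformation and normalize it by Lemma~\ref{norm}. If
$\im f\ne0$, then $\hat q=q$ by Lemma~\ref{cgl}. Otherwise $f=\hat f=1$. Shrink the
domain so that each function in Lemma~\ref{list}, for both equations, vanishes
either identically or nowhere. Theorem~\ref{inv} leaves two possibilities.

In the first, both equations have a first nonzero invariant, and these invariants
are equal. By Lemma~\ref{list} the equality has the form (\ref{RR}) with $\ell=3$,
so $\hat q=q$ by Lemma~\ref{rig}. In the second, all invariants vanish. By
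Lemma~\ref{list} both equations are then point equivalent to (\ref{nls}), and the
signs agree by Lemma~\ref{sign}. Undoing the normalization, we arrive at our main
result.

\begin{theorem}\label{main}
Let two equations of the class (\ref{gen}) be connected by a nonlocal
transformation, of any order and with any finite number of pseudopotentials. Near
each generic point at least one of the following holds.
\begin{enumerate}
\item[(a)] The transformation is a point transformation (\ref{pt}), possibly
composed with complex conjugation.
\item[(b)] Both equations are point equivalent to the NLS (\ref{nls}) with the same
$\epsilon$.
\end{enumerate}
In particular, two equations (\ref{gen}) are locally B\"acklund equivalent if and
only if they are locally point equivalent.
\end{theorem}

Case (b) cannot be omitted. For real $\zeta\ne0$ and one complex pseudopotential
$w$, the classical B\"acklund transformation of (\ref{nls}) \cite{Ch,La} is
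\begin{gather*}
w_x=2\zeta w+u+\tfrac\epsilon2\bar uw^2,\qquad
\hat u=u+\frac{8\zeta w}{2+\epsilon|w|^2},\\
w_t=i\bigl[(4\zeta^2+\epsilon|u|^2)w+2\zeta u+u_x
+\tfrac\epsilon2(2\zeta\bar u-\bar u_x)w^2\bigr].
\end{gather*}
It is not a point transformation, since $(\hat u-u)'$ has degree $-1$. So an
equation (\ref{gen}) is locally point equivalent to the NLS exactly when it has a
nonlocal transformation, to some member of the class, that is not a point
transformation.

We finally express the criterion through the original coefficients. By
Theorem~\ref{main}, an equation connected with (\ref{nls}) in either direction is
point equivalent to it. By (\ref{pt2}) it then has the form (\ref{cub}), with real
$f,g$ and $\sgn(fg)=\epsilon$. Conjugation does not change $\sigma$ or $J$, so we
may assume $f>0$. Apply (\ref{pt}) with
\begin{equation}
T=t,\qquad X_x=f^{-1/2},\qquad \lambda=f^{1/4}e^{i\chi},\qquad
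\chi_x=-\tfrac12X_tX_x . \label{red}
\end{equation}
Formula (\ref{pt2}) gives
\[
\hat f=1,\qquad \hat g=g\sqrt f,\qquad \im\hat h=\im h+\frac{f_t}{2f},\qquad
\re\hat h=H-\chi_t-\tfrac14X_t^2,
\]
and hence $\re\hat h_{\hat x}=\sqrt f\,H_x+\frac12X_{tt}$. If $\hat g_{\hat x}=0$,
then $\hat\sigma=\sigma$. If also $\sigma_x=0$, one more differentiation gives
$\hat J=J$. By Lemmas \ref{van} and \ref{list}, the reduced equation is point
equivalent to the NLS exactly when $\hat g_{\hat x}=\im\hat h_{\hat x}=\hat J=0$.
This proves the following statement.

\begin{theorem}\label{crit}
An equation (\ref{gen}) can be locally mapped to, or obtained from, the NLS
(\ref{nls}) by a nonlocal transformation if and only if it has the form
(\ref{cub}) with real $f$ and $g$, $\sgn(fg)=\epsilon$, and
\begin{equation}
gf_x+2fg_x=0,\qquad \sigma_x=0,\qquad J=0, \label{final}
\end{equation}
where $\sigma$ and $J$ are given by (\ref{J}). In that case the point
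transformation (\ref{red}) followed by (\ref{lens}) performs the reduction, after a
conjugation if $f<0$.
\end{theorem}

For real $h$ the conditions (\ref{final}) integrate to
\begin{gather*}
f=\frac{\varphi(t)}{l(x)^2},\qquad g=\epsilon\varphi(t)\kappa(t)l(x),\\
h=\frac\varphi2\Bigl(\frac{l_{xx}}{l^3}-\frac{3l_x^2}{2l^4}\Bigr)
+\frac\kappa4\Bigl(\frac1\varphi\Bigl(\frac1\kappa\Bigr)_t\Bigr)_t\,y^2
+h_1(t)y+h_0(t),
\end{gather*}
where $l,\kappa>0$ and $y=\int l\,dx$. The family in Theorem~2 of \cite{STV} is the
case $\kappa=\mathrm{const}$, $h_0=h_1=0$.

\medskip\noindent
{\bf Example}. For real constants $\mu$ and $\gamma$ take
\[
iu_t+u_{xx}+\epsilon|u|^2u+(\mu x^2+i\gamma)u=0 .
\]
Here $\sigma=-2\gamma$, $R_0=\dots=R_5=0$ and $R_6=(\mu-\gamma^2)u^3$. If
$\mu=\gamma^2\ne0$, then (\ref{lens}) gives the reduction
\[
\hat t=\frac{1-e^{-4\gamma t}}{4\gamma},\qquad \hat x=e^{-2\gamma t}x,\qquad
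u=e^{-2\gamma t+i\gamma x^2/2}\,\hat u
\]
to (\ref{nls}). If $\mu\ne\gamma^2$, no nonlocal transformation connects the
equation with the NLS, and all its auto-B\"acklund transformations reduce to point
symmetries. This covers the harmonic trap ($\mu<0$) and the damped NLS ($\mu=0$,
$\gamma>0$).

\section{Conclusions}

We have attached to the equations (\ref{gen}) with real dispersion a sequence of
differential functions whose first nonzero term is invariant under normalized
nonlocal transformations, and we have computed this term in all cases. When it
exists, it forces the transformation to be a point transformation. For complex
dispersion the Hessian of the nonlinearity plays the same role. When it does not
exist, the equation is the NLS in other variables, and the sign of the nonlinearity
is still preserved. Thus the list of equations reducible to the NLS by point
transformations cannot be enlarged by derivatives of any order or by finitely many
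pseudopotentials. The results are local. They do not cover purely imaginary $f$, or
transformations with infinitely many nonlocal variables such as the inverse
scattering transform.

\end{document}
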